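\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm,bottom=2.9cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Exact range and optimizers in Sobolev-Coulomb spaces]{The exact range and the endpoint optimizers of interpolation inequalities in Sobolev-Coulomb spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the Gagliardo-Nirenberg and the Caffarelli-Kohn-Nirenberg inequalities with a Coulomb term, for derivatives of every order $s>0$. The weighted range is larger than the known one even for $s=1$. We then study the best constant at the endpoint of the unweighted range, for $0<s\le1$. We show that it is attained in a family of cases which includes the inequality of Lions and that of Lundholm, Nam, and Portmann. For the refined Sobolev inequality with a Riesz potential of order $\alpha$, it is not attained if $\alpha<2s$. It is attained by the Sobolev optimizers if $\alpha=2s$, or if $s=1$ and $\alpha$ is even.
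\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study inequalities which control a function by a Sobolev seminorm and by the Coulomb energy
$$
D(g)=\int_{\R^d}\int_{\R^d}\frac{|g(x)|^q|g(y)|^q}{|x-y|^{d-\alpha}}\,dx\,dy.
$$
They are used in Hartree-Fock theory \cite{Lions}, for Schr\"odinger-Poisson-Slater equations \cite{Ruiz,MMV}, and for Lieb-Thirring bounds with interaction \cite{LNP}. Throughout the paper,
$$
d\ge1,\quad s>0,\quad 1\le p,\,q,\,r<+\infty,\quad 0<\alpha<d,\quad 0<\theta<1.
$$
If $s$ is an integer, $\|g\|_{\dot W^{s,p}}=\|\nabla^sg\|_{L^p}$. If $s=n+\sigma$ with $n$ an integer and $0<\sigma<1$, then $\|g\|_{\dot W^{s,p}}$ is the Gagliardo seminorm of order $\sigma$ of $\nabla^ng$.

The basic inequality is
\begin{equation}\label{GN}
\|g\|_{L^r(\R^d)}\le C\|g\|_{\dot W^{s,p}(\R^d)}^{\theta}D(g)^{\frac{1-\theta}{2q}}\quad\mbox{for } g\in C_c^\infty(\R^d).
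\end{equation}
Lions \cite{Lions} proved it for $d=r=3$, $s=1$, $p=q=\alpha=2$. For $p=2$, it was studied by Bellazzini, Frank, and Visciglia \cite{BFV} when $q=2$ and by Mercuri, Moroz, and Van Schaftingen \cite{MMV} when $s=1$. Bellazzini, Ghimenti, Mercuri, Moroz, and Van Schaftingen \cite{BGMMV} then found its range for $p=2$ and all $s>0$. Mallick and Nguyen \cite{MN} settled the case of general $p$ and $s\le1$; see \cite{MN2} for radial functions.

Our conditions involve the three numbers
\begin{gather*}
\Lambda_0=\frac\theta p+\frac{1-\theta}{2q}-\frac1r,\qquad
\Lambda_1=\frac dr-\theta\Big(\frac dp-s\Big)-(1-\theta)\frac{d+\alpha}{2q},\\
\Lambda_2=\frac\alpha r-\theta\Big(\frac\alpha p-s\Big)-(1-\theta)\frac\alpha q,
\end{gather*}
which are related by
\begin{equation}\label{rel}
\Lambda_2-\Lambda_1=(d-\alpha)\Lambda_0.
\end{equation}
The first result removes the restriction $s\le1$ from \cite[Theorem 1.1]{MN}.

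\begin{thm}\label{thm1}
For every $s>0$, inequality \eqref{GN} holds if and only if $\Lambda_1=0$ and $\Lambda_0\ge0$.
\end{thm}

When $\Lambda_1=0$, the condition $\Lambda_0\ge0$ reads $\theta\ge\theta_*$. The {\it endpoint} is $(\theta,r)=(\theta_*,\gamma)$, where
\begin{equation}\label{endp}
\theta_*=\frac{\alpha}{\alpha+2qs},\qquad \gamma=\frac{p(\alpha+2qs)}{\alpha+sp}.
\end{equation}

Theorem \ref{thm1} is only a short step from \cite{MN}. It is the unweighted case of the next result, which concerns inequalities of Caffarelli-Kohn-Nirenberg type \cite{CKN}. For $\tau,a_1,a_2,b_1,b_2\in\R$, set
$$
S(g)^p=\left\{\begin{array}{cl}
\displaystyle\int_{\R^d}|\nabla^sg|^p|x|^{(a_1+a_2)p}\,dx&\mbox{if $s$ is an integer},\\[10pt]
\displaystyle\int_{\R^d}\int_{\R^d}\frac{|\nabla^ng(x)-\nabla^ng(y)|^p|x|^{a_1p}|y|^{a_2p}}{|x-y|^{d+\sigma p}}\,dx\,dy&\mbox{if }s=n+\sigma,
\end{array}\right.
$$
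$$
K(g)^{2q}=\int_{\R^d}\int_{\R^d}\frac{|g(x)|^q|g(y)|^q|x|^{b_1q}|y|^{b_2q}}{|x-y|^{d-\alpha}}\,dx\,dy.
$$
For non-integer $s$ we assume $-d/p<a_1,a_2<\sigma$, since otherwise $S(g)=+\infty$ for every nonzero test function. We ask when
\begin{equation}\label{CKN}
\big\||x|^\tau g\big\|_{L^r(\R^d)}\le C\,S(g)^\theta K(g)^{1-\theta}.
\end{equation}
Define
$$
\mu=\tau+\frac dr,\quad \mu_1=a_1+a_2+\frac dp-s,\quad \mu_2=\frac{b_1+b_2}2+\frac{d+\alpha}{2q},\quad \delta=\frac{d-\alpha-q|b_1-b_2|}2.
$$
The first three numbers are the homogeneities of the three terms in \eqref{CKN}. The last one is the rate of decay of the interaction between distant dyadic annuli.

\begin{thm}\label{thm2}
Let $\mu\notin\{0,-1,\dots,1-\lceil s\rceil\}$. Then \eqref{CKN} holds for all $g\in C_c^\infty(\R^d\setminus\{0\})$ if and only if the following four conditions hold:
\begin{itemize}
\item[(a)] $\mu=\theta\mu_1+(1-\theta)\mu_2$;
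\item[(b)] $\Lambda_1\ge0$ and $\Lambda_2\ge0$;
\item[(c)] if $\delta>0$ and $\Lambda_0<0$, then $\mu_1\ne\mu_2$, and either $\Lambda_2>0$ or $\frac1q=\frac1p-\frac s\alpha$;
\item[(d)] if $\delta=0$ and $\mu_1=\mu_2$, then $\frac1r\le\frac\theta p+\frac{1-\theta}q$.
\end{itemize}
If $\mu>0$, the same conditions characterize \eqref{CKN} on $C_c^\infty(\R^d)$.
\end{thm}

For $\mu\le0$, the left-hand side of \eqref{CKN} is infinite when $g(0)\neq0$. So on $C_c^\infty(\R^d)$ no case of interest is left out.

\begin{remark}
Sufficient conditions for \eqref{CKN} were given in \cite[Theorem 1.2]{MN}. They require $s\le1$ and $\theta\ge\theta_*$. Theorem \ref{thm2} shows that $\theta$ can be arbitrarily small. For example, let $d=3$, $s=1$, $p=q=\alpha=2$, and $0<\theta<\theta_*=1/3$. Then
$$
\big\||x|^{\frac{5-3\theta}4-\frac3r}g\big\|_{L^r(\R^3)}\le C\|\nabla g\|_{L^2(\R^3)}^\theta D(g)^{\frac{1-\theta}4}
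$$
holds if and only if $r<2/(1-\theta)$. The exceptional value of $q$ in (c) has a counterpart for radial functions, see \cite{BGMMV,MN2}.
\end{remark}

We next turn to the endpoint inequality
\begin{equation}\label{END}
\int_{\R^d}|g|^\gamma\,dx\le C_*\Big(\|g\|_{\dot W^{s,p}(\R^d)}^{p}\Big)^{\frac\alpha{\alpha+sp}}D(g)^{\frac{sp}{\alpha+sp}},
\end{equation}
where $C_*$ denotes the best constant. For $p=2$, optimizers of \eqref{GN} are known to exist away from the endpoint \cite{BFV,MMV,BGMMV}. At the endpoint, existence results are available in the radial class \cite{IR,MMV}. The difficulty is that the two exponents on the right of \eqref{END} add up to $1$. Many distant copies of a function then give the same quotient as one copy, so maximizing sequences may vanish, and there is no strict subadditivity. To our knowledge, it was not known whether Lions' inequality has an optimizer.

\begin{thm}\label{thm3}
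Let $0<s\le1$, $q=p>1$, and $d-\alpha\le sp$. Assume that $d-\alpha<2$, or that $d-\alpha=2$ and $s=1$. Then equality holds in \eqref{END} for some nonzero $u\ge0$ in $W^{s,p}(\R^d)$.
\end{thm}

\begin{remark}
For $p=q=2$ and $0<s\le1$, the hypotheses reduce to $\alpha\ge d-2s$. This covers Lions' inequality. The case $\alpha=d-2s$ is the inequality of Lundholm, Nam, and Portmann \cite[(21)]{LNP}, for which the existence of optimizers is listed as an open problem in \cite[after (3.26)]{Nam}.
\end{remark}

When $p=2$, $2s<d$, and $q=\frac{d+\alpha}{d-2s}$, we have $\gamma=\frac{2d}{d-2s}$, and \eqref{END} is the refined Sobolev inequality. The existence of its optimizers was asked in \cite[Section 1.5.5]{MMV} and left open in \cite[Section 1.3]{BGMMV}. The answer depends on $\alpha$. Let $\dot H^s(\R^d)$ be the completion of $C_c^\infty(\R^d)$ for $\|\cdot\|_{\dot W^{s,2}}$.

\begin{thm}\label{thm4}
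Let $0<s\le1$, $2s<d$, $p=2$, and $q=\frac{d+\alpha}{d-2s}$.
\begin{itemize}
\item[(i)] If $\alpha<2s$, then \eqref{END} has no optimizer in $\dot H^s(\R^d)$.
\item[(ii)] If $\alpha=2s$, or if $s=1$ and $\alpha$ is an even integer, then $U(x)=(1+|x|^2)^{-\frac{d-2s}2}$ is an optimizer of \eqref{END}.
\end{itemize}
\end{thm}

\begin{remark}
Theorems \ref{thm3} and \ref{thm4} do not decide attainment for all parameters. In particular, we expect $U$ to be optimal for every $\alpha\ge2s$, but we can prove this only in the cases of (ii). Part (i) with $\alpha=d-4s$ and $4s<d<6s$ shows that Theorem \ref{thm3} needs some restriction on $\alpha$, even for $p=q=2$.
\end{remark}

Let us describe the proofs. For Theorem \ref{thm2} we use the decomposition into dyadic annuli of Nguyen and Squassina \cite{NS}, as is done in \cite{MN}. The new ingredients are a local inequality with three factors (Lemma \ref{lem-three}) and the interaction between different annuli.

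For Theorem \ref{thm3} we construct a special maximizing sequence and bound its mass. If the mass were large, cutting the function in two would save more Coulomb energy than it costs. This mechanism comes from the nonexistence proofs for the Thomas-Fermi-Dirac-von Weizs\"acker and liquid drop models \cite{LO,FN}. Frank and Lieb \cite{FL} used such a mass bound to attain the least energy per volume in the latter model. As in \cite{FN}, the case $d-\alpha=2$ rests on a logarithmic gain.

For Theorem \ref{thm4} (i) we glue a supposed optimizer to its Kelvin transform, in the manner of a connected sum in the Yamabe problem. Part (ii) follows from a sharp Hardy inequality, proved by induction on $\alpha$.

Sections \ref{sect-GN}, \ref{sect-CKN}, \ref{sect-ex}, and \ref{sect-ref} contain the proofs of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3}, and \ref{thm4}, in this order. The letters $c$ and $C$ denote positive constants which do not depend on the functions involved.

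\section{Gagliardo-Nirenberg inequalities of arbitrary order - Proof of Theorem \ref{thm1}}\label{sect-GN}

\subsection{Preliminaries}

We quote three results. The first is \cite[Theorem 1.1]{MN}, of which we need only the endpoint: \eqref{END} holds for $0<s\le1$. The other two are the classical Gagliardo-Nirenberg inequalities, see \cite[Theorem 1]{BM1} and \cite[Theorem 1]{BM2}. For $f\in C_c^\infty(\R^d)$ and $1\le r_1<+\infty$,
\begin{align}
\|\nabla f\|_{L^t}&\le C\|f\|_{W^{s,p}}^{1/s}\|f\|_{L^{r_1}}^{1-1/s}&&\mbox{if } s>1\mbox{ and }\tfrac1t=\tfrac1{sp}+\big(1-\tfrac1s\big)\tfrac1{r_1},\label{BM1}\\
\|f\|_{L^r}&\le C\|f\|_{W^{s,p}}^{\vartheta}\|f\|_{L^{r_1}}^{1-\vartheta}&&\mbox{if } 0<\vartheta<1\mbox{ and }\tfrac1r=\vartheta\big(\tfrac1p-\tfrac sd\big)+\tfrac{1-\vartheta}{r_1}.\label{BM2}
\end{align}
If $f$ is supported in a fixed ball, \eqref{BM2} remains true when $1/r$ is larger than the stated value. When that value is positive, this is H\"older's inequality. Otherwise $sp>d$, so $\|f\|_{L^{r_1}}\le C\|f\|_{W^{s,p}}$, and we may first decrease $\vartheta$ until the value lies in $(0,1/r]$.

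\begin{lem}\label{lem-end}
For every $s>0$ and $f\in C_c^\infty(\R^d)$, we have $\|f\|_{L^\gamma}\le C\|f\|_{W^{s,p}}^{\theta_*}D(f)^{\frac{1-\theta_*}{2q}}$.
\end{lem}

\begin{proof}
Only $s>1$ needs a proof. Let $t$ be given by \eqref{BM1} with $r_1=\gamma$. By \eqref{endp}, the points $(-\frac\alpha{2q},\frac1{2q})$, $(0,\frac1\gamma)$, and $(s,\frac1p)$ lie on a line, and $(1,\frac1t)$ lies on the same line. Hence $\gamma$ is also the endpoint exponent for $(1,t)$ in place of $(s,p)$. With $\theta_1=\alpha/(\alpha+2q)$, we obtain from \eqref{END} and \eqref{BM1} that
$$
\|f\|_{L^\gamma}\le C\|\nabla f\|_{L^t}^{\theta_1}D(f)^{\frac{1-\theta_1}{2q}}\le C\|f\|_{W^{s,p}}^{\theta_1/s}\|f\|_{L^\gamma}^{\theta_1(1-1/s)}D(f)^{\frac{1-\theta_1}{2q}}.
$$
Dividing by the power of $\|f\|_{L^\gamma}$ on the right gives the result.
\end{proof}

\begin{lem}\label{lem-three}
Assume that
\begin{equation}\label{three-ass}
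\Lambda_2\ge0,\qquad 0\le\zeta\le1-\theta,\qquad \frac{\zeta(d-\alpha)}{2q}\le\Lambda_1.
\end{equation}
Then, for $f\in C_c^\infty(B_8)$,
$$
\|f\|_{L^r}\le C\|f\|_{W^{s,p}}^\theta D(f)^{\frac{1-\theta-\zeta}{2q}}\|f\|_{L^q}^\zeta.
$$
\end{lem}

\begin{proof}
Set $\eta=1-\theta-\zeta$. If $\theta',\eta'\ge0$ and $\theta's=\eta'\alpha/(2q)$, Lemma \ref{lem-end} gives
\begin{equation}\label{three-1}
\|f\|_{L^\gamma}^{\theta'+\eta'}\le C\|f\|_{W^{s,p}}^{\theta'}D(f)^{\frac{\eta'}{2q}},\qquad\frac{\theta'+\eta'}\gamma=\frac{\theta'}p+\frac{\eta'}{2q}.
\end{equation}

Suppose first that $\theta s\le\eta\alpha/(2q)$. Take $\theta'=\theta$, so that $\eta'\le\eta$. By H\"older's inequality,
$$
\|f\|_{L^{r_0}}\le\|f\|_{L^\gamma}^{\theta+\eta'}\|f\|_{L^q}^{1-\theta-\eta'},\qquad\frac1{r_0}=\frac\theta p+\frac{1-\theta}q-\frac{\theta s}\alpha=\frac1r-\frac{\Lambda_2}\alpha\le\frac1r.
$$
Since $f$ is supported in $B_8$, we have $\|f\|_{L^r}\le C\|f\|_{L^{r_0}}$ and $\|f\|_{L^q}\le CD(f)^{1/(2q)}$. We apply the latter bound to the factor $\|f\|_{L^q}^{\eta-\eta'}$ and conclude by \eqref{three-1}.

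Suppose next that $\theta s>\eta\alpha/(2q)$. Take $\eta'=\eta$, so that $\vartheta=\theta-\theta'\in(0,1)$. Then
$$
\|f\|_{L^{r_1}}^{1-\vartheta}\le\|f\|_{L^\gamma}^{\theta'+\eta}\|f\|_{L^q}^\zeta,\qquad\frac{1-\vartheta}{r_1}=\frac{\theta'}p+\frac\eta{2q}+\frac\zeta q,
$$
and
$$
\vartheta\Big(\frac dp-s\Big)+\frac{(1-\vartheta)d}{r_1}=\frac dr-\Lambda_1+\frac{\zeta(d-\alpha)}{2q}\le\frac dr.
$$
The conclusion follows from \eqref{BM2} and \eqref{three-1}.
\end{proof}

The next lemma provides our test functions. Related arrays of bumps appear in \cite{Ruiz,MMV}.

\begin{lem}\label{lem-test}
For small $\eps>0$, there are $f_\eps,\tilde f_\eps\in C_c^\infty(\{1<|x|<2\})$ such that
\begin{align*}
\|f_\eps\|_{L^r}&\ge c\eps^{d/r},&\|f_\eps\|_{W^{s,p}}&\le C\eps^{d/p-s},&D(f_\eps)&\le C\eps^{d+\alpha},\\
\|\tilde f_\eps\|_{L^r}&\ge c\eps^{\alpha/r},&\|\tilde f_\eps\|_{W^{s,p}}&\le C\eps^{\alpha/p-s},&D(\tilde f_\eps)&\le C\eps^{2\alpha}.
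\end{align*}
\end{lem}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty(B_1)$ and a closed cube in $\{1<|x|<2\}$. Let $x_1,\dots,x_N$ form a regular grid in this cube, with $N\eps^d$ small, and set $f=\sum_i\psi((\cdot-x_i)/\eps)$. The supports are disjoint, so $\|f\|_{L^r}=c(N\eps^d)^{1/r}$ and $\|\nabla^jf\|_{L^p}\le C_j(N\eps^d)^{1/p}\eps^{-j}$. By interpolation, $\|f\|_{W^{s,p}}\le C(N\eps^d)^{1/p}\eps^{-s}$. Moreover,
$$
D(f)\le CN\eps^{d+\alpha}+C\eps^{2d}\sum_{i\ne j}|x_i-x_j|^{\alpha-d}\le C\big(N\eps^{d+\alpha}+N^2\eps^{2d}\big).
$$
Take $N=1$ for $f_\eps$, and $N$ comparable to $\eps^{\alpha-d}$ for $\tilde f_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

If \eqref{GN} holds, dilations give $\Lambda_1=0$ and the functions $\tilde f_\eps$ give $\Lambda_2\ge0$. Hence $\Lambda_0\ge0$ by \eqref{rel}. Conversely, let $\Lambda_1=0$ and $\Lambda_0\ge0$. Then $\Lambda_2\ge0$, and \eqref{GN} is invariant under dilations, so we may assume $g\in C_c^\infty(B_8)$. Poincar\'e's inequality gives $\|g\|_{W^{s,p}}\le C\|g\|_{\dot W^{s,p}}$, and Lemma \ref{lem-three} with $\zeta=0$ applies. \qed

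\section{The exact range of the Caffarelli-Kohn-Nirenberg inequalities - Proof of Theorem \ref{thm2}}\label{sect-CKN}

\subsection{Sufficiency}

Let $\Omega=\{1<|x|<4\}$ and $\Omega^*=\{1/2<|x|<8\}$. If $d=1$, we take the positive halves of these sets and treat $g(x)$ and $g(-x)$ separately. Let $\mathcal P$ be the space of polynomials of degree less than $\lceil s\rceil$.

\begin{lem}\label{lem-osc}
Assume \eqref{three-ass}. Then, for $h\in C^\infty(\R^d)$,
$$
\min_{P\in\mathcal P}\|h-P\|_{L^r(\Omega)}\le C\|h\|_{\dot W^{s,p}(\Omega^*)}^\theta D(h1_{\Omega^*})^{\frac{1-\theta-\zeta}{2q}}\|h\|_{L^q(\Omega^*)}^\zeta.
$$
\end{lem}

\begin{proof}
Let $P$ be the $L^2(\Omega^*)$-projection of $h$ onto $\mathcal P$. Then
$$
\|P\|_{L^\infty(\Omega^*)}\le C\|h\|_{L^q(\Omega^*)}\le CD(h1_{\Omega^*})^{\frac1{2q}},
$$
and $\|h-P\|_{W^{s,p}(\Omega^*)}\le C\|h\|_{\dot W^{s,p}(\Omega^*)}$ by Poincar\'e's inequality. Apply Lemma \ref{lem-three} to $\chi(h-P)$, where $\chi\in C_c^\infty(\Omega^*)$ equals $1$ on $\Omega$.
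\end{proof}

Assume (a)--(d). Let $g\ne0$ belong to one of the two classes of the theorem, with $S=S(g)$ and $K=K(g)$ finite. For $k\in\Z$, set $g_k=g(2^k\cdot)$ and
\begin{gather*}
X_k=2^{k\mu}\min_{P\in\mathcal P}\|g_k-P\|_{L^r(\Omega)},\qquad S_k=2^{k\mu_1}\|g_k\|_{\dot W^{s,p}(\Omega^*)},\\
K_k=2^{k\mu_2}D(g_k1_{\Omega^*})^{\frac1{2q}},\qquad M_k=2^{k\mu_2}\|g_k\|_{L^q(\Omega^*)}.
\end{gather*}

\medskip
\noindent{\it Step 1:} We show that $\||x|^\tau g\|_{L^r}\le C\|(X_k)\|_{\ell^r}$.

Let $P_k=2^{-k\mu}\sum_\nu c_{k,\nu}x^\nu$ realize the minimum in $X_k$. Since $|c_{k,\nu}|\le C2^{k\mu}\|g_k\|_{L^\infty(\Omega)}$, the sequence $(c_{k,\nu})_k$ is in $\ell^r$ for both classes of $g$. On $\Omega\cap\{|x|>2\}$, both $P_k(x)$ and $P_{k+1}(x/2)$ approximate $g_k(x)$. As all norms on $\mathcal P$ are equivalent,
$$
|c_{k,\nu}-2^{-\mu-|\nu|}c_{k+1,\nu}|\le C(X_k+X_{k+1}).
$$
The triangle inequality in $\ell^r$ gives $|1-2^{-\mu-|\nu|}|\,\|(c_{k,\nu})_k\|_{\ell^r}\le C\|(X_k)\|_{\ell^r}$. By assumption, $\mu+|\nu|\ne0$. The claim follows, because $2^{k\mu}\|g_k\|_{L^r(\Omega)}\le X_k+C\sum_\nu|c_{k,\nu}|$.

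\medskip
\noindent{\it Step 2:} We show that $\|(X_k)\|_{\ell^r}\le CS^\theta K^{1-\theta}$.

The sets $2^k\Omega^*$ have bounded overlap, so
\begin{equation}\label{sums}
\sum_kS_k^p\le CS^p,\qquad\sum_kK_k^{2q}\le CK^{2q},\qquad\sum_{j,k}2^{-\delta|j-k|}M_j^qM_k^q\le CK^{2q}.
\end{equation}
For the last bound, we symmetrize the weight in $K(g)$ and use, for $x\in2^j\Omega^*$ and $y\in2^k\Omega^*$,
\begin{equation}\label{kernel}
\frac{|x|^{b_1q}|y|^{b_2q}+|x|^{b_2q}|y|^{b_1q}}{(|x|+|y|)^{d-\alpha}}\approx2^{(j+k)(q\mu_2-d)}\,2^{-\delta|j-k|}.
\end{equation}
If \eqref{three-ass} holds with $\theta'$ in place of $\theta$, then Lemma \ref{lem-osc} and (a) give
\begin{equation}\label{Xk}
X_k\le C\,2^{k(\theta-\theta')(\mu_1-\mu_2)}S_k^{\theta'}K_k^{1-\theta'-\zeta}M_k^\zeta.
\end{equation}

{\it Case 1: $\Lambda_0\ge0$.} Take $\theta'=\theta$ and $\zeta=0$. Since $\frac\theta p+\frac{1-\theta}{2q}\ge\frac1r$, the claim follows from \eqref{sums} and H\"older's inequality.

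In the other cases $\Lambda_0<0$, so that $\Lambda_1\ge(d-\alpha)|\Lambda_0|>0$ by \eqref{rel} and (b).

{\it Case 2: $\mu_1\ne\mu_2$, and $\Lambda_2>0$ or $\frac1q=\frac1p-\frac s\alpha$.} Under the last equality, $\Lambda_2$ does not depend on $\theta$. Thus \eqref{Xk} is available with $\zeta=0$ and $\theta'=\theta\pm\eps$, for some $\eps>0$. Define $k_0\in\R$ by $2^{k_0(\mu_1-\mu_2)}=S/K$. Choosing the better sign for each $k$, we get
$$
X_k\le CS^\theta K^{1-\theta}\,2^{-\eps|\mu_1-\mu_2||k-k_0|}.
$$

{\it Case 3: $\delta<0$.} Let $k_0$ maximize $M_k$. By \eqref{sums}, $M_k^{2q}\le M_{k_0}^qM_k^q\le C2^{\delta|k-k_0|}K^{2q}$. With $\theta'=\theta$ and a small $\zeta>0$, \eqref{Xk} again gives geometric decay of $X_k/(S^\theta K^{1-\theta})$.

{\it Case 4: $\delta=0$ and $\frac1r\le\frac\theta p+\frac{1-\theta}q$.} Here $\sum_kM_k^q\le CK^q$. The choice $\theta'=\theta$ and $\zeta=2q|\Lambda_0|$ satisfies \eqref{three-ass}, and $\frac\theta p+\frac{1-\theta-\zeta}{2q}+\frac\zeta q=\frac1r$. We conclude by H\"older's inequality.

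These cases are exhaustive. Indeed, let $\Lambda_0<0$. If $\delta>0$, then (c) puts us in Case 2. If $\delta=0$, then Case 4 applies when $\mu_1=\mu_2$ or $\Lambda_2=0$, and Case 2 applies otherwise. \qed

\subsection{Necessity}

We test \eqref{CKN} with $g=\sum_{k\in J}h_k\varphi_k(2^{-k}\cdot)$, where $J\subset4\Z$ is finite, $h_k>0$, and $\varphi_k\in C_c^\infty(\{1<|x|<2\})$. Set
$$
X_k'=2^{k\mu}h_k\|\varphi_k\|_{L^r},\qquad S_k'=2^{k\mu_1}h_k\|\varphi_k\|_{W^{s,p}},\qquad K_k'=2^{k\mu_2}h_kD(\varphi_k)^{\frac1{2q}}.
$$
We claim that
\begin{equation}\label{nec}
\big\||x|^\tau g\big\|_{L^r}^r\ge c\sum_k(X_k')^r,\quad S(g)^p\le C\sum_k(S_k')^p,\quad K(g)^{2q}\le C\sum_{j,k}2^{-\delta|j-k|}(K_j'K_k')^q.
\end{equation}
The first bound is clear. The third follows from \eqref{kernel} and $\|\varphi_k\|_{L^q}^{2q}\le CD(\varphi_k)$. The second is clear for integer $s$. For $s=n+\sigma$, a pair $(x,y)$ with $1/2<|x|/|y|<2$ sees at most one summand. The other pairs contribute at most $C\int|\nabla^ng|^p|x|^{(a_1+a_2-\sigma)p}\,dx$, because $-d/p<a_1,a_2<\sigma$. This proves \eqref{nec}.

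Dilating one function gives (a). Taking $J=\{0\}$ and $\varphi_0=f_\eps$ or $\tilde f_\eps$ gives (b).

Suppose now that $\delta\ge0$ and that, for arbitrarily large $N=\#J$, we can arrange
\begin{equation}\label{flat}
X_k'\ge c,\qquad S_k'\le C,\qquad K_k'\le C\qquad\mbox{for all }k\in J.
\end{equation}
Then \eqref{CKN} and \eqref{nec} give $N^{1/r}\le CN^{\frac\theta p+\frac{1-\theta}{2q}}$ if $\delta>0$, and $N^{1/r}\le CN^{\frac\theta p+\frac{1-\theta}q}$ if $\delta=0$. So (c) and (d) follow once \eqref{flat} is obtained in two situations.

If $\mu_1=\mu_2$, we take all $\varphi_k$ equal and $h_k=2^{-k\mu}$.

If $\mu_1\ne\mu_2$, $\Lambda_2=0$, and $\xi=\frac\alpha p-s-\frac\alpha q\ne0$, we define $\eps_k$ by $2^{k(\mu_1-\mu_2)}\eps_k^\xi=1$. Then $\eps_k$ is small for all $k$ in a half-line, and we choose $J$ there. We take $\varphi_k=\tilde f_{\eps_k}$ and define $h_k$ by $2^{k\mu_1}h_k\eps_k^{\alpha/p-s}=1$. Then $2^{k\mu_2}h_k\eps_k^{\alpha/q}=1$. By (a) and $\Lambda_2=0$, also $2^{k\mu}h_k\eps_k^{\alpha/r}=1$. Lemma \ref{lem-test} gives \eqref{flat}. \qed

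\section{Existence of endpoint optimizers - Proof of Theorem \ref{thm3}}\label{sect-ex}

\subsection{Preliminaries}

In this section and the next, we write
$$
A(u)=\|u\|_{\dot W^{s,p}(\R^d)}^p,\qquad L(u)=\int_{\R^d}|u|^\gamma,\qquad E_\lambda=A+D-\lambda L,\qquad\lambda_*=\inf\frac{A+D}L>0.
$$
Let $\vartheta=\alpha/(\alpha+sp)$, so that $\gamma=\vartheta p+(1-\vartheta)2q$. Since $2q>p$, the minimum of $(A+D)/L$ over the multiples of $u$ is a fixed constant times $A(u)^\vartheta D(u)^{1-\vartheta}/L(u)$. Hence the optimizers of \eqref{END} are exactly the nonzero multiples of the nonzero solutions of $E_{\lambda_*}(u)=0$.

We now assume the hypotheses of Theorem \ref{thm3} and set
$$
\beta=d-\alpha,\qquad e=sp-\beta\ge0,\qquad\mbox{so that }\gamma=p\Big(1+\frac{sp}{d+e}\Big).
$$
Both $\gamma$ and $2dp/(d+\alpha)$ lie strictly between $p$ and the Sobolev exponent. By the Hardy-Littlewood-Sobolev inequality, $L$ and $D$ are continuous on $W^{s,p}(\R^d)$, and we work in this space. The scaling
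\begin{equation}\label{scal}
u_t(x)=t^{\frac{d+e}p}u(tx)
\end{equation}
multiplies $A$, $D$, and $L$ by $t^{e+sp}$, and multiplies the mass $\int|u|^p$ by $t^e$.

We cut functions along spherical shells. Given $R>0$, let $w>0$ and $\varrho$ satisfy $[\varrho-2w,\varrho+2w]\subset[4R/3,5R/3]$. For $u\ge0$, define
\begin{gather*}
\eta(x)=\min\Big\{1,\Big(2-\frac{||x|-\varrho|}w\Big)_+\Big\},\qquad v=(1-\eta^p)u,\qquad v_1=v1_{\{|x|<\varrho\}},\qquad v_2=v1_{\{|x|>\varrho\}},\\
\cR=\int_{R\le|x|<2R}\frac{u^p\,dx}{(w+||x|-\varrho|)^{sp}},\qquad\cT=\frac1{R^{sp}}\int_{B_R}u^p\Big(\frac{|x|}R\Big)^{\frac1p}dx+\int_{|x|\ge2R}\frac{u^p}{|x|^{sp}}\,dx.
\end{gather*}

\begin{lem}\label{lem-cut}
For $R\ge1$, $\lambda>0$, and $0\le u\in W^{s,p}(\R^d)$,
$$
E_\lambda(v_1)+E_\lambda(v_2)+2^{1-p}A(\eta u)+2^{1-\beta}\int_{B_1}u^p\int_{|x|\ge2R}\frac{u^p}{|x|^\beta}\le E_\lambda(u)+\lambda\gamma\int\eta^pu^\gamma+C(\cR+\cT).
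$$
\end{lem}

\begin{proof}
We have $L(u)-L(v_1)-L(v_2)\le\gamma\int\eta^pu^\gamma$. Also $u^p\ge v_1^p+v_2^p$, with $v_1=u$ on $B_1$ and $v_2=u$ outside $B_{2R}$. So $D(u)-D(v_1)-D(v_2)$ is at least the last term on the left. It remains to prove
\begin{equation}\label{cut-A}
A(v_1)+A(v_2)+2^{1-p}A(\eta u)\le A(u)+C(\cR+\cT).
\end{equation}
We use the convexity inequality $|(1-\eta^p)a+b|^p\le(1-\eta^p)|a|^p+\eta^{p(1-p)}|b|^p$ for $0<\eta\le1$.

For $s=1$, it gives
\begin{equation}\label{cut-loc}
|\nabla v|^p\le(1-\eta^p)|\nabla u|^p+p^pu^p|\nabla\eta|^p.
\end{equation}
Since $2^{1-p}|\nabla(\eta u)|^p\le\eta^p|\nabla u|^p+u^p|\nabla\eta|^p$ and $\int u^p|\nabla\eta|^p\le C\cR$, we obtain \eqref{cut-A}.

Let $s<1$. Write $[f]=f(x)-f(y)$ and
$$
F(x,y)=|[v_1]|^p+|[v_2]|^p+2^{1-p}|[\eta u]|^p-|[u]|^p.
$$
We must bound the integral of $F(x,y)|x-y|^{-d-sp}$. Note that $F=0$ on $B_R\times B_R$.

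Consider $x,y\notin B_R$, and suppose by symmetry that $\eta(x)\ge\eta(y)$. We have
$$
[v]=(1-\eta(x)^p)[u]-[\eta^p]u(y),\qquad|[\eta^p]|\le p\,\eta(x)^{p-1}|[\eta]|,\qquad[\eta u]=\eta(x)[u]+[\eta]u(y).
$$
As in the case $s=1$, it follows that
$$
|[v]|^p+2^{1-p}|[\eta u]|^p\le|[u]|^p+C|[\eta]|^pu(y)^p.
$$
Moreover $|[v_1]|^p+|[v_2]|^p=|[v]|^p$, unless $x$ and $y$ lie on opposite sides of the shell $\{\eta=1\}$. Therefore $F\le C(u(x)^p+u(y)^p)\,\omega(x,y)$, where $\omega$ is the sum of $|[\eta]|^p$ and the indicator function of such opposite pairs. The function $\omega$ is symmetric, is at most $C\min\{1,|x-y|/w\}^p$, and vanishes if $|x-y|<||x|-\varrho|-2w$. Hence
$$
\int\frac{\omega(x,y)}{|x-y|^{d+sp}}\,dy\le\frac C{(w+||x|-\varrho|)^{sp}},
$$
and these pairs contribute at most $C(\cR+\cT)$.

Consider finally $y\in B_R$ and $x\notin B_R$. Then $F=0$ unless $|x|>4R/3$, in which case $|x-y|\ge|x|/4$. With $z=(|y|/R)^{1/p}\le1$,
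$$
F\le C\big(u(y)^{p-1}u(x)+u(x)^p\big)\le C\big(z\,u(y)^p+z^{1-p}u(x)^p\big).
$$
Since $\int_{B_R}z^{1-p}\,dy\le CR^d$, these pairs also contribute at most $C(\cR+\cT)$.
\end{proof}

The next lemma selects the shell. Set $\kappa=\frac{sp-1}{1+e}$ if $sp>1$, and $\kappa=\frac1{2(1+e)}$ otherwise. Then $0<\kappa<1$ if $\beta<2$, and $\kappa=1$ if $\beta=2$.

\begin{lem}\label{lem-shell}
Let $R>0$, $0<\eps<1$, $0\le u\in W^{s,p}(\R^d)$, and $m=\int_{R\le|x|<2R}u^p$. One can choose $w$ and $\varrho$ so that
$$
\cR\le C_\eps R^{-sp}m\big(1+(R^em)^\kappa\big)\qquad\mbox{and}\qquad\int\eta^pu^\gamma\le\eps A(\eta u)+C\cR.
$$
\end{lem}

\begin{proof}
For a small $\eps_0>0$, let
$$
N=1+\big\lfloor(R^em/\eps_0)^{\frac1{1+e}}\big\rfloor,\qquad w=\frac R{12N},\qquad\varrho_i=\frac{4R}3+(4i-2)w\quad(1\le i\le N).
$$
The shells $\Sigma_i=\{||x|-\varrho_i|<2w\}$ are disjoint. For every $x$,
$$
\frac1N\sum_{i=1}^N\frac1{(w+||x|-\varrho_i|)^{sp}}\le\frac C{Nw^{sp}}\sum_{l=1}^Nl^{-sp}\le CR^{-sp}N^{(1+e)\kappa}.
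$$
By Chebyshev's inequality, some $\varrho=\varrho_i$ satisfies both the bound on $\cR$ and $\int_{\Sigma_i}u^p\le3m/N$. Then $w^e\int_{\Sigma_i}u^p\le3\eps_0$.

Let $t=p(d+e)/\alpha$. Since $0<\frac1p-\frac1t\le\frac sd$, we have $W^{s,p}(\R^d)\subset L^t(\R^d)$. H\"older's inequality and this embedding, at scale $w$, give
$$
\int\eta^pu^\gamma\le\|\eta u\|_{L^t}^p\Big(\int_{\Sigma_i}u^p\Big)^{\frac{sp}{d+e}}\le C\Big(w^e\int_{\Sigma_i}u^p\Big)^{\frac{sp}{d+e}}\Big(A(\eta u)+w^{-sp}\int_{\Sigma_i}u^p\Big).
$$
As $w^{-sp}\int_{\Sigma_i}u^p\le C\cR$, it suffices to take $\eps_0$ small in terms of $\eps$.
\end{proof}

\subsection{A bound on the mass}

Fix $\bar\lambda>0$; constants may depend on it. We call $u\in W^{s,p}(\R^d)$ a {\it subminimizer} if $u$ is nonzero, nonnegative, bounded, and compactly supported, and if for some $\lambda\in(0,\bar\lambda]$,
$$
E_\lambda(u)=0\qquad\mbox{and}\qquad E_\lambda(v)\ge0\quad\mbox{for all }v\in W^{s,p}(\R^d)\mbox{ with }0\le v\le u.
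$$
This property is invariant under translations and under \eqref{scal}.

The following lemma is needed only when $\beta=2$. For $t>0$, let $G_t=\frac t{2\sqrt d}\Z^d$. For $z\in G_t$, let $Q_z$ be the closed grid cube centered at $z$, which has diameter $t/2$, and let $n_z=\int_{B(z,2t)}u^p$. Set
$$
I(X,Y)=\int_X\int_Y\frac{u(x)^pu(y)^p}{|x-y|^2}\,dy\,dx.
$$

\begin{lem}\label{lem-sep}
Let $s=1$ and $\beta=2$, let $u$ be a subminimizer, and let $\cZ\subset G_t$ be finite. Suppose that $X$ and $Y$ are at distance at least $2t$ from $\cZ$, and that every path from $X$ to $Y$ meets $\bigcup_{z\in\cZ}Q_z$. Then
$$
I(X,Y)\le C\sum_{z\in\cZ}\big(t^{-p}n_z+t^{-2}n_z^2\big).
$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-shell} with center $z$ and $R=t$; here $e=p-2$ and $\kappa=1$. We get $\eta_z$ supported in $B(z,2t)$ and equal to $1$ near a sphere $S_z$ which encloses $Q_z$. It satisfies
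$$
\int u^p|\nabla\eta_z|^p\le C\cR_z,\qquad\int\eta_z^pu^\gamma\le C\eps\int\eta_z^p|\nabla u|^p+C\cR_z,\qquad\cR_z\le C_\eps\big(t^{-p}n_z+t^{-2}n_z^2\big).
$$
Let $\eta=\max_{z\in\cZ}\eta_z$ and $v=(1-\eta^p)u$. By bounded overlap, $\sum_z\eta_z^p\le C\eta^p$. So \eqref{cut-loc} gives, for $\eps$ small,
$$
A(v)-\lambda L(v)\le A(u)-\lambda L(u)+C\sum_z\cR_z.
$$
Every path from $X$ to $Y$ meets some $S_z$, since it starts outside $B(z,2t)$ for all $z\in\cZ$ and reaches some $Q_z$. Let $v_1$ be the restriction of $v$ to the components of $\R^d\setminus\bigcup_zS_z$ which meet $X$, and let $v_2=v-v_1$. Then $v_1=u$ on $X$ and $v_2=u$ on $Y$. Hence
$$
0\le E_\lambda(v_1)+E_\lambda(v_2)\le E_\lambda(u)-2I(X,Y)+C\sum_z\cR_z,
$$
and $E_\lambda(u)=0$.
\end{proof}

The main estimate of this section is the following.

\begin{lem}\label{lem-mass}
There is $M_0$ such that every subminimizer $u$ with
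$$
M:=\int_{B_1}u^p=\sup_{z\in\R^d}\int_{B(z,1)}u^p\ge M_0
$$
satisfies $\int_{\R^d}u^p\le CM$.
\end{lem}

\begin{proof}
Set $m_{-1}=M$ and $m_j=\int_{2^j\le|x|<2^{j+1}}u^p$ for $j\ge0$. By covering, $m_0\le CM$. The constants below do not depend on $M$.

\medskip
\noindent{\it Step 1: A recursion.} Use Lemmas \ref{lem-cut} and \ref{lem-shell} with $R=2^j$ and $\bar\lambda\gamma\eps\le2^{1-p}$. We have $E_\lambda(v_i)\ge0=E_\lambda(u)$, $R\ge1$, $\beta\le sp$, and $\kappa\le1$. Thus
$$
M\int_{|x|\ge2R}\frac{u^p}{|x|^\beta}\le CR^{-\beta}\Big(m_j^{1+\kappa}+\sum_{l=-1}^j2^{-\frac{j-l}p}m_l\Big)+C\int_{|x|\ge2R}\frac{u^p}{|x|^\beta}.
$$
For $M$ large, the last term is absorbed, and
\begin{equation}\label{rec}
Mm_{j+1}\le C_1\Big(m_j^{1+\kappa}+\sum_{l=-1}^j2^{-\frac{j-l}p}m_l\Big)\qquad\mbox{for }j\ge0.
\end{equation}
Fix $\eps_1=1/(8C_1)$.

\medskip
\noindent{\it Step 2: $m_1\le\eps_1M$ if $M$ is large.} When $\beta<2$, this follows from \eqref{rec} with $j=0$, since $\kappa<1$.

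Let $\beta=2$ and $s=1$, and suppose that $m_1>\eps_1M$. Apply the weak type maximal inequality to the distribution of $|x|$ under the measure $u^p1_{\{1<|x|<2\}}\,dx$. It gives $\varrho\in(4/3,5/3)$ such that $\int_{||x|-\varrho|<t}u^p\le CMt$ for all $t\le1/3$. Hence, for $t\le1/27$,
\begin{equation}\label{max}
\sum_{z\in\cZ_t}n_z\le CMt,\qquad\mbox{where }\cZ_t=\{z\in G_t:||z|-\varrho|\le7t\}.
\end{equation}
Call $z\in\cZ_t$ light if $n_z\le\delta_0Mt$, and heavy otherwise. By \eqref{max}, there are at most $C/\delta_0$ heavy points, and
$$
\sum_{z\ \mathrm{light}}\big(t^{-p}n_z+t^{-2}n_z^2\big)\le C\big(t^{1-p}M+\delta_0M^2\big).
$$
On the other hand, $I(B_1,B_4\setminus B_2)\ge\eps_1M^2/25$. Fix $\delta_0$ small in terms of $\eps_1$. If $M$ is large in terms of $t$, Lemma \ref{lem-sep} shows that some path from $B_1$ to $B_4\setminus B_2$ avoids all the light cubes.

A part of this path lies in $\{||x|-\varrho|\le6t\}$ and joins the two boundary spheres. It is covered by heavy cubes, so its diameter is at most $Ct/\delta_0$. Let $z_-$ and $z_+$ be the centers of cubes containing its inner and outer ends. Then
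$$
B(z_\pm,2t)\subset Y_t^\pm:=\{3t<\pm(|x|-\varrho)<9t\},
$$
and therefore
$$
I(Y_t^-,Y_t^+)\ge c\,\frac{(\delta_0Mt)^2}{(t/\delta_0)^2}=c\,\delta_0^4M^2.
$$
We use this for $t=3^{-3},\dots,3^{-J}$; the corresponding layers $Y_t^\pm$ are disjoint. We then apply Lemma \ref{lem-sep} with $t=3^{-J}$ and $\cZ=\{z\in G_t:||z|-\varrho|\le t\}$. By \eqref{max},
$$
(J-2)\,c\,\delta_0^4M^2\le I\big(\{|x|<\varrho-3t\},\{|x|>\varrho+3t\}\big)\le C\big(t^{1-p}M+M^2\big).
$$
This is impossible if first $J$ and then $M$ are large enough.

\medskip
\noindent{\it Step 3: Decay.} We show by induction that $m_j\le\eps_1M2^{-\frac{j-1}{2p}}$ for $j\ge1$. The case $j=1$ is Step 2. If the bound holds up to $j$, then \eqref{rec} and $m_j^{1+\kappa}\le m_j^2+m_j$ give
$$
m_{j+1}\le C_1\eps_1m_j+C2^{-\frac j{2p}}\le\Big(\frac{\eps_1M}4+C\Big)2^{-\frac j{2p}}\le\eps_1M2^{-\frac j{2p}}
$$
for $M$ large. Summing over $j$ completes the proof.
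\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\noindent{\it Step 1: A maximizing sequence of subminimizers.} For $n\ge1$, let $\lambda_n$ be the infimum of $(A+D)/L$ over the nonzero $u\in W^{s,p}(\R^d)$ with $0\le u\le1_{B_n}$. Along a minimizing sequence, $A\le CL\le C|B_n|$. The Sobolev-Poincar\'e inequality gives $L^{p/\gamma}\le C_nA\le C_nL$, so $L$ stays away from $0$. By Rellich's theorem and lower semicontinuity, the infimum is attained by some $u_n$. It is a subminimizer with $\lambda=\lambda_n\le\bar\lambda:=\lambda_1$.

For $g\in C_c^\infty(\R^d)$, the function $|g|_t$ given by \eqref{scal} is a competitor when $t$ is small and $n$ is large. Hence $\lambda_n\to\lambda_*$. Using \eqref{scal}, we normalize $L(u_n)=1$, so that $A(u_n)+D(u_n)=\lambda_n$.

\medskip
\noindent{\it Step 2: The mass of $u_n$ is bounded.} The function $t\mapsto t^e\sup_z\int_{B(z,t)}u_n^p$ is continuous and tends to $0$ as $t\to0$. If it never equals $M_0$, then $e=0$ and $\int u_n^p\le M_0$. Otherwise, let $t$ be a point where it equals $M_0$. A translate of $(u_n)_t$ satisfies the hypothesis of Lemma \ref{lem-mass}, so $t^e\int u_n^p\le C$. Moreover,
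$$
2^{-\beta}M_0^2\le D\big((u_n)_t\big)\le\lambda_nt^{e+sp}.
$$
Thus $t\ge c$, and $\int u_n^p\le C$.

\medskip
\noindent{\it Step 3: Passing to the limit.} The sequence $(u_n)$ is bounded in $W^{s,p}(\R^d)$. Summing the Sobolev inequality over a grid of unit cubes $Q$ gives
$$
1=L(u_n)\le C\sup_Q\|u_n\|_{L^\gamma(Q)}^{\gamma-p}\|u_n\|_{W^{s,p}}^p.
$$
After translations and extraction of a subsequence, $u_n\to u\ne0$ weakly in $W^{s,p}$, in $L^\gamma_{loc}$, and almost everywhere.

Apply Lemma \ref{lem-cut} to $u_n$ with $\varrho=3R/2$ and $w=R/12$. Write $v_1=\chi_Ru_n$, where $\chi_R$ does not depend on $n$. Since $E_{\lambda_n}(v_2)\ge0$ and $\cR+\cT\le CR^{-sp}\int u_n^p$, we get
$$
E_{\lambda_n}(\chi_Ru_n)\le C\int_{R\le|x|<2R}u_n^\gamma+CR^{-sp}.
$$
Let $n\to+\infty$ and then $R\to+\infty$. In both limits $L$ converges, while $A$ and $D$ are lower semicontinuous. Hence $E_{\lambda_*}(u)\le0$, and $u$ is an optimizer. \qed

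\section{The refined Sobolev inequality - Proof of Theorem \ref{thm4}}\label{sect-ref}

Here $p=2$, $q=\frac{d+\alpha}{d-2s}>1$, and $\gamma=\frac{2d}{d-2s}$. By the Sobolev and Hardy-Littlewood-Sobolev inequalities, $E=E_{\lambda_*}$ is of class $C^1$ on $\dot H^s(\R^d)$, and $E\ge0$ there.

\subsection{Proof of (i) of Theorem \ref{thm4}}

Suppose that an optimizer exists. Taking a multiple of its absolute value, we get a nonzero $u\ge0$ with $E(u)=0$.

\medskip
\noindent{\it Step 1: The potential $\Phi=u^q*|x|^{\alpha-d}$ is bounded.} This is the usual Brezis-Kato argument. The equation $E'(u)=0$ reads
$$
c(-\Delta)^su=\lambda_*\gamma u^{\gamma-1}-2q\Phi u^{q-1},
$$
where both terms on the right belong to $L^{\gamma/(\gamma-1)}$. Hence $u\le CI_{2s}(u^{\gamma-1})$, with $I_{2s}$ the Riesz potential. For $k>0$, write this as $u\le Tu+h$, where
$$
Tf=CI_{2s}\big(u^{\gamma-2}1_{\{u>k\}}f\big),\qquad h=CI_{2s}\big(u^{\gamma-1}1_{\{u\le k\}}\big).
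$$
Let $\gamma\le t<+\infty$. Then $h\in L^\gamma\cap L^t$. Since $u^{\gamma-2}\in L^{d/(2s)}$, the positive operator $T$ has norm at most $1/2$ on $L^\gamma$ and on $L^t$ when $k$ is large. Iterating, $u\le\sum_{j\ge0}T^jh\in L^t$. Thus $u^q$ lies in Lebesgue spaces with exponents on both sides of $d/\alpha$, and $\Phi$ is bounded.

\medskip
\noindent{\it Step 2: Gluing.} By translation, we may assume that $u(0)>0$ and that $\int_{B_\varrho}|u-u(0)|^\gamma=o(\varrho^d)$ as $\varrho\to0$. For small $\varrho$, let
$$
v(x)=\Big(\frac\varrho{|x|}\Big)^{d-2s}u\Big(\frac{\varrho^2x}{|x|^2}\Big),\qquad w_+=\max\{u,v\},\qquad w_-=\min\{u,v\}.
$$
The Kelvin transform preserves $A$, $D$, and $L$ (see \cite{Lieb}), so $E(v)=0$. Since $s\le1$, we have $A(w_+)+A(w_-)\le A(u)+A(v)$. Also $L(w_+)+L(w_-)=L(u)+L(v)$ and $w_+^q\le u^q+v^q$. Therefore
\begin{equation}\label{glue}
0\le E(w_+)\le-A(w_-)+\lambda_*L(w_-)+2\int\Phi v^q.
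\end{equation}

A change of variables gives $\int v^q=\varrho^{d-\alpha}\Phi(0)$. By Step 1, the last term in \eqref{glue} is at most $C\varrho^{d-\alpha}$. Next,
$$
L(w_-)\le\int_{B_\varrho}u^\gamma+\int_{\R^d\setminus B_\varrho}v^\gamma=2\int_{B_\varrho}u^\gamma\le C\varrho^d.
$$
Finally, $w_-\ge c$ on $\{\varrho/2<|x|<2\varrho\}$ outside a set of measure $o(\varrho^d)$. Sobolev's inequality then gives $A(w_-)\ge cL(w_-)^{2/\gamma}\ge c\varrho^{d-2s}$. So \eqref{glue} yields
$$
0\le-c\varrho^{d-2s}+C\varrho^d+C\varrho^{d-\alpha}.
$$
Since $\alpha<2s$, this is false for small $\varrho$. \qed

\subsection{Proof of (ii) of Theorem \ref{thm4}}

Let $u=|g|$ with $0\ne g\in C_c^\infty(\R^d)$. We prove \eqref{END} by a chain of inequalities, each of which is an equality for $u=U$. Since $U\in\dot H^s(\R^d)$, this shows that $U$ is an optimizer.

If $\alpha=2s$, then $\gamma=q+1$, and
$$
\int u^{q+1}\le\|(-\Delta)^{s/2}u\|_{L^2}\|(-\Delta)^{-s/2}u^q\|_{L^2}=c\,A(u)^{1/2}D(u)^{1/2}.
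$$
Equality holds for $U$, because $(-\Delta)^sU$ is a multiple of $U^q$ (see \cite{Lieb}).

Now let $s=1$. For even $\alpha$ with $2\le\alpha<d$, set
$$
q_\alpha=\frac{d+\alpha}{d-2},\qquad\Phi_\alpha=u^{q_\alpha}*|x|^{\alpha-d},\qquad V_\alpha=\Big(\frac{u^{q_\alpha}}{\Phi_\alpha}\Big)^{2/\alpha}.
$$
For $u=U$, the function $\Phi_\alpha$ is a multiple of $(1+|x|^2)^{-(d-\alpha)/2}$, and $V_\alpha$ is a multiple of $(1+|x|^2)^{-2}$. H\"older's inequality gives
$$
\int u^\gamma\le\Big(\int V_\alpha u^2\Big)^{\frac\alpha{\alpha+2}}\Big(\int\Phi_\alpha u^{q_\alpha}\Big)^{\frac2{\alpha+2}},
$$
with equality for $U$. The last integral is $D(u)$. It therefore suffices to prove the Hardy inequality
\begin{equation}\label{hardy}
\int V_\alpha u^2\le c_\alpha\int|\nabla u|^2,\qquad\mbox{with equality for }u=U.
\end{equation}

We use the standard inequality
\begin{equation}\label{gs}
\int\frac{-\Delta\phi}\phi\,u^2\le\int|\nabla u|^2\qquad\mbox{for }0<\phi\in C^2(\R^d),
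\end{equation}
which is an equality when $u=U$ and $\phi$ is a multiple of $U$. With $\phi=\Phi_2$, it gives \eqref{hardy} for $\alpha=2$.

Let $\alpha\ge4$, and assume \eqref{hardy} for $\alpha-2$. Fix $x$, substitute $z=(y-x)/|y-x|^2$ in the integrals defining $\Phi_\alpha(x)$ and $\Phi_{\alpha-2}(x)$, and set
$$
f(z)=\Big(|z|^{2-d}u\Big(x+\frac z{|z|^2}\Big)\Big)^{q_\alpha},\qquad m=\frac{q_{\alpha-2}}{q_\alpha}=1-\frac2{d+\alpha}.
$$
We find $\Phi_\alpha(x)=\int f$ and $\Phi_{\alpha-2}(x)=\int f^m$. Differentiating under the integral sign before the substitution also gives
$$
\nabla\Phi_\alpha(x)=(d-\alpha)\int zf,\qquad-\Delta\Phi_\alpha(x)=(d-\alpha)(\alpha-2)\int|z|^2f.
$$
Let $z_0$ be the mean and $W(x)=\int|z-z_0|^2f/\int f$ the variance of the probability density $f/\int f$. For $\phi=\Phi_\alpha^{(d-2)/(d-\alpha)}$, these formulas yield
$$
\frac{-\Delta\phi}\phi=(d-2)(\alpha-2)\,W.
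$$
(Comparisons between powers of Green's functions are familiar in the study of $Q$-curvature, see e.g. \cite{HY}.) By \eqref{gs},
\begin{equation}\label{var}
(d-2)(\alpha-2)\int Wu^2\le\int|\nabla u|^2.
\end{equation}
For $u=U$, equality holds in \eqref{var}, and $W$ is a multiple of $(1+|x|^2)^{-2}$.

We bound $W$ from below by the Carlson-Levin inequality, whose proof we recall. For $b>0$, H\"older's inequality gives
$$
\int f^m\le\Big(\int f\,(b^2+|z-z_0|^2)\,dz\Big)^m\Big(\int(b^2+|z|^2)^{-\frac{d+\alpha-2}2}\,dz\Big)^{1-m}.
$$
The last integral is a finite multiple of $b^{2-\alpha}$. Minimizing over $b$, we obtain
\begin{equation}\label{carlson}
\Phi_{\alpha-2}\le C\,\Phi_\alpha^m\,W^{\frac d{d+\alpha}}.
\end{equation}
For $u=U$, the function $f$ is a multiple of $(b^2+|z-z_0|^2)^{-(d+\alpha)/2}$ for some $b$. H\"older's inequality is an equality for this $b$, so \eqref{carlson} is an equality too.

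Inequality \eqref{carlson} implies
$$
V_\alpha\le C\,W^{t}\,V_{\alpha-2}^{1-t},\qquad t=\frac{2d}{\alpha(d+\alpha-2)}\in(0,1),
$$
and hence
$$
\int V_\alpha u^2\le C\Big(\int Wu^2\Big)^t\Big(\int V_{\alpha-2}u^2\Big)^{1-t}.
$$
Both are equalities for $U$, because $W$ and $V_{\alpha-2}$ are then proportional. Combining this with \eqref{var} and the induction hypothesis proves \eqref{hardy}. \qed

\end{document}
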